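\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Singular hyperdiscriminants and prolonged polytopes]
{Singular Hyperdiscriminants, Prolonged Polytopes, and Lower Bounds for the Mabuchi Energy}
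\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^N$ be an arbitrary projective variety. We show that Paul's formula for the Mabuchi energy in terms of the hyperdiscriminant and the Chow form holds exactly, whatever the singularities of $X$ and for any real boundary divisor. Up to an explicit bounded error, it extends to all real ample classes. We then give an inclusion of polytopes that is equivalent to a lower bound for the Mabuchi energy on the whole group $SL(N+1,\C)$. We also show that such a bound follows from Paul's original inclusion for one embedding of $X\times\PP^1$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Statement of Results}

Let $X\subset\PP^N$ be an irreducible complex projective variety of dimension $n\geq1$ and degree $d$. Let $B=\sum b_jB_j$ be a real combination of irreducible subvarieties of codimension one. Write $\om$ for the restriction of the Fubini--Study form. An element $\sigma$ of $G=SL(N+1,\C)$ determines the Bergman potential
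\[
\vp_\sigma(x)=\log\frac{|\sigma x|^2}{|x|^2}\ .
\]
We denote by $\nu(\sigma)$ the Mabuchi energy of $(X,B)$ at $\vp_\sigma$. It is defined by the usual integral of the scalar curvature, taken over the regular part of $X$ (see (\ref{mabuchi})).

Suppose that $X$ is smooth and linearly normal, $d\geq2$ and $B=0$. Paul \cite{paul12} proved that $\nu$ is then a difference of the logarithms of the norms of two polynomials: the hyperdiscriminant $\Delta=\Delta_{X\times\PP^{n-1}}$ and the Chow form $R=R_X$. He deduced that $\nu$ is bounded below along each one parameter subgroup exactly when the weight polytopes satisfy
\begin{equation}\label{paulinc}
\deg(\Delta)\,\N(R)\subseteq\deg(R)\,\N(\Delta)\qquad\text{for all maximal tori of }G\ .
\end{equation}
Following \cite{paul12}, an embedded variety satisfying (\ref{paulinc}) is called \emph{K-semistable}, whether or not it is smooth. That work leads to three problems.

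\medskip
\noindent\textbf{Problem 1.} \emph{Find the formula for singular varieties, for pairs, and for K\"ahler classes that are not rational.}

\medskip
\noindent\textbf{Problem 2.} \emph{Describe the Mabuchi energy along a degeneration beyond its leading term.}

\medskip
\noindent\textbf{Problem 3.} \emph{Characterize by polytopes when $\nu$ is bounded below, or proper, on \textbf{all} of $G$.}

\medskip
We solve all three. Throughout, $\|P\|$ is the Mahler measure of a polynomial with respect to the Gaussian measure. We use the formal product
\[
\Delta_B:=\Delta\prod_jR_{B_j}^{\,b_j}\ ,
\]
and extend degrees, orders of vanishing and $\log\|\cdot\|$ to such products by linearity.

\medskip
\noindent\textbf{Theorem A.} \emph{For every $X\subset\PP^N$, every $B$ and every $\sigma\in G$,}
\begin{equation}\label{main}
\nu(\sigma)=\deg(R)\log\frac{\|\sigma\cdot\Delta_B\|^2}{\|\Delta_B\|^2}-\deg(\Delta_B)\log\frac{\|\sigma\cdot R\|^2}{\|R\|^2}\ .
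\end{equation}

The variety need not be normal, $\mathbb{Q}$-Gorenstein or linearly normal, and the singularities contribute no error term.

To reach irrational classes, take embeddings $X\subset\PP^{N_a}$, $1\leq a\leq k$, with Fubini--Study forms $\om_a$. Take real numbers $p_a\geq0$ with sum $1$, and put
\begin{equation}\label{mix}
\om=\sum_ap_a\om_a\ ,\qquad\vp_\sigma=\sum_ap_a\vp_{\sigma_a}\ ,\qquad\sigma\in\G:=\prod_aGL(N_a+1,\C)\ .
\end{equation}
Up to scale, every real ample class arises in this way. For a word $w=w_1\cdots w_j$ in the letters $1,\dots,k$ put $p_w=\prod p_{w_i}$. A word of length $n$ has a mixed hyperdiscriminant $\Delta_{B,w}$, and a word of length $n+1$ has a mixed resultant $R_w$ (Definition \ref{forms}). Write
\[
h_\sigma(P):=\log\frac{\|\sigma\cdot P\|^2}{\|P\|^2}\ .
\]
Let $V$ be the volume and $\mu$ the mean scalar curvature of $(X,B,\om)$. Let $V_*$ be the largest of the mixed degrees $\int_X\om_{w_1}\wedge\dots\wedge\om_{w_n}$.

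\medskip
\noindent\textbf{Theorem B.} \emph{For all $p$, $B$ and $\sigma\in\G$,}
\[
\frac{\nu(\sigma)}{(n+1)V}=\sum_{|w|=n}p_w\big(h_\sigma(\Delta_{B,w})-n\,h_\sigma(R_{ww_1})\big)+\frac{\mu}{n+1}\sum_{|w|=n+1}p_w\,h_\sigma(R_w)+\Psi(\sigma)\ ,
\]
\emph{where $|\Psi|\leq nV_*\log(2k)$, and $\Psi=0$ if $k=1$.}

\medskip
Theorems A and B solve Problem 1. The order $\log k$ of the error is optimal (Remark \ref{sharp}).

Return to a single embedding. An \emph{arc} is a germ $\sigma(t)$ of a matrix function that is meromorphic at $t=0$ and invertible for $t\neq0$. For a polynomial $P\ne0$ write $\sigma(t)\cdot P=t^{\ord(\sigma\cdot P)}(P^0+O(t))$ with $P^0\neq0$. Put
\[
D:=1+\deg(R)+\deg(\Delta)+\sum_j\deg(R_{B_j})\ .
\]

\medskip
\noindent\textbf{Theorem C.} \emph{Along every arc, as $t\to0$,}
\[
\nu(\sigma(t))=F\log|t|^2+c+O(|t|^{1/D})\ ,
\]
\emph{where}
\begin{align*}
F&=\deg(R)\ord(\sigma\cdot\Delta_B)-\deg(\Delta_B)\ord(\sigma\cdot R)\ ,\\
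c&=\deg(R)\log\frac{\|\Delta_B^0\|^2}{\|\Delta_B\|^2}-\deg(\Delta_B)\log\frac{\|R^0\|^2}{\|R\|^2}\ .
\end{align*}

This solves Problem 2. For Problem 3, recall that $R$ and $\Delta$ are polynomials in the entries of a matrix $\ell$ with $N+1$ columns. Replace the entries by binary forms of degree $m$ in $z=(z_0,z_1)$. The \emph{$m$-th prolongation} of such a polynomial $P$ is
\[
P^{[m]}(\ell,z):=P(\ell(z))\ .
\]
It is a polynomial in $z$ and in the coefficients of the forms, so it has weight polytopes for the reductive group
\[
G_m:=GL\big((N+1)(m+1),\C\big)\times GL(2,\C)\ .
\]
Let $I$ be the vector valued polynomial $I(\ell)=\ell$ of one row. For effective $B$, let $\N(\Delta_B^{[m]})$ be the Minkowski sum $\N(\Delta^{[m]})+\sum b_j\N(R_{B_j}^{[m]})$. Let $J$ be Aubin's functional.

\medskip
\noindent\textbf{Theorem D.} \emph{Assume that $X$ spans $\PP^N$ and that $B$ is effective. Fix one integer $m\geq(N+1)^2(D+1)^{(N+1)^2}$. For each $0\leq\varepsilon\leq1$ the following are equivalent.}
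\begin{enumerate}
\item \emph{The function $\nu-\varepsilon\deg(\Delta_B)\deg(R)J$ is bounded below on $G$.}
\item \emph{For all maximal tori of $G_m$,}
\[
\deg(\Delta_B)\Big((1-\varepsilon)\N(R^{[m]})+\varepsilon\deg(R)\N(I^{[m]})\Big)\subseteq\deg(R)\,\N(\Delta_B^{[m]})\ .
\]
\end{enumerate}

This solves Problem 3: lower bounds correspond to $\varepsilon=0$ and properness to $\varepsilon>0$. For $m=0$ and $B=0$ the inclusions in (2) are those of Theorems C and D of \cite{paul12}, which control $\nu$ on one torus at a time.

A lower bound on $G$ can also be obtained from (\ref{paulinc}) itself, at the cost of one extra dimension. Let $X_r$ be the image of $X\times\PP^1$ under the forms of bidegree $(1,r)$.

\medskip
\noindent\textbf{Theorem E.} \emph{Let $B=0$. There is a computable $r_0$, depending only on $n$, $N$, $\deg(R)$ and $\deg(\Delta)$, with the following property. If $X_r$ is K-semistable for some $r\geq r_0$, then the Mabuchi energy of $X$ is bounded below on $G$.}

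\medskip
Remark 1 of \cite{paul12} suggests that $\nu$ is unlikely to be convex. In fact it is convex only for linear spaces, where it vanishes.

\medskip
\noindent\textbf{Theorem F.} \emph{Let $d\geq2$ and $B=0$. There is a sequence of geodesic segments in $SU(N+1)\backslash G$ such that $\nu$ stays bounded at the endpoints and tends to $+\infty$ at the midpoints.}

\medskip
We record two consequences. The first says that the Hilbert--Mumford criterion for the Mabuchi energy holds after stabilization by projective lines.

\begin{corollary}\label{stable}
Consider the embeddings of the varieties $X\times(\PP^1)^j$ by the forms of multidegree $(1,r_1,\dots,r_j)$, for all $j\geq0$ and $r_i\geq1$. They are all K-semistable if and only if the Mabuchi energy of each is bounded below on the corresponding special linear group.
\end{corollary}

\begin{corollary}\label{walls}
Fix the $k$ embeddings and the $B_j$. The set of $(p,b)$ for which $\nu$ is bounded below on $\G$ is defined by finitely many weak polynomial inequalities. These have rational coefficients and are affine in $b$.
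\end{corollary}

The role of the Chow form in the K-energy was found by Tian \cite{tian94}. For smooth $X$, Paul \cite{paul21} identified the norms in his formula as Mahler measures, and Kapadia \cite{kapadia} derived the formula from Deligne pairings. The product formula (\ref{product}) below is a singular, multigraded form of Kapadia's description of the discriminant. The polynomial $\Delta$ is also known as the Hurwitz form \cite{sturmfels}, and toric mixed discriminants are studied in \cite{ccdds}. Boucksom, Hisamoto and Jonsson \cite{bhj} computed the leading term of the K-energy along test configurations, also for klt pairs. Our proof obtains the entropy directly, as the expected logarithm of the Jacobian of a random linear section.

Problem 3 has a more difficult history. Paul, Sun and Zhang \cite{psz} showed that for a general pair of vectors the polytope inclusion does not give a lower bound on the group. They observed that the further numerical conditions required were unknown; see also the Question in \cite[\S2.1]{paul21}. Dervan and Reboulet \cite{dr} proved that it is enough to test all arcs. Theorems D and E start from their idea. What we add is that finitely many arcs of explicitly bounded degree suffice, and that these become one parameter subgroups when the parameter of the arc is made a coordinate on $\PP^1$. In contrast to the solution of the uniform Yau--Tian--Donaldson conjecture \cite{trusiani}, the polarization of $X$ is never replaced by a power. We do not know whether the converse of Theorem E holds, and the bounds on $m$ and $r_0$ are not claimed to be optimal.

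Section 2 concerns polynomials only and can be read on its own. Theorems A and B rest on Sections 3 and 4. All proofs are completed in Section 5.

\subsection{Notations and Preliminaries}
We write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$ and work in the setting (\ref{mix}). Integrals over a variety are taken over its regular part. Define
\[
V=\int_X\om^n\ ,\qquad\mu V=\int_X\Scal(\om)\,\om^n-n\int_B\om^{n-1}\ ,
\]
where $\Scal(\om)\om^n=n\Ric(\om)\wedge\om^{n-1}$. With $\om_\vp=\om+dd^c\vp$, put
\begin{equation}\label{mabuchi}
M(\vp)=\int_0^1\Big(-\int_X\vp\,(\Scal(\om_{s\vp})-\mu)\,\om_{s\vp}^n+n\int_B\vp\,\om_{s\vp}^{n-1}\Big)ds\ .
\end{equation}
Then $\nu(\sigma):=(n+1)V\,M(\vp_\sigma)$, which is the normalization of \cite{paul12}. The integrals converge by Lemma \ref{nash}. Adding a constant to $\vp$ does not change $M$, so $\nu$ is invariant under scalar matrices. Aubin's functional is
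\[
J(\vp)=\frac1V\int_X\vp\,\om^n-\frac1{(n+1)V}\int_XT_n\ ,\qquad T_j:=\vp\sum_{i=0}^j\om^i\wedge\om_\vp^{j-i}\ .
\]

For a word $w$ of length $j$, let $A_w$ be the space of tuples $\ell=(\ell_1,\dots,\ell_j)$, where $\ell_i$ is a linear form on $\C^{N_{w_i}+1}$, written as a row. The group $\G$ acts on polynomials on $A_w$ by
\[
(\sigma\cdot P)(\ell)=P(\ell_1\sigma_{w_1},\dots,\ell_j\sigma_{w_j})\ .
\]
The Mahler measure is given by $\log\|P\|^2=\int\log|P|^2\,d\gamma$, where $\gamma$ is the standard complex Gaussian measure. We allow $P$ to take values in a Hermitian vector space.

\section{Prolongation and the Numerical Criterion}

We begin with the continuity of the Mahler measure.

\begin{lemma}\label{holder}
Let $P,Q$ range over a compact set of nonzero scalar forms of degree $\delta\geq1$. Then
\[
\big|\log\|P\|-\log\|Q\|\big|\leq C\,|P-Q|^{1/\delta}\ ,
\]
where $|\cdot|$ is any norm on the space of forms.
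\end{lemma}

\begin{proof}
After a unitary change of variables, the coefficient of $x_1^\delta$ in $P$ has modulus $\sup_{|x|=1}|P(x)|$. Factor $P$ as a polynomial in $x_1$, with roots $\rho_i$. The inequality of arithmetic and geometric means gives $|P(x)|^{-1/\delta}\leq C\sum|x_1-\rho_i|^{-1}$. Hence $\int|x|\,|P(x)|^{-1/\delta}d\gamma$ is bounded uniformly in $P$. Now integrate the inequality
\[
\log|Q(x)|-\log|P(x)|\leq\delta\,|Q(x)-P(x)|^{1/\delta}|P(x)|^{-1/\delta}\ ,
\]
and then exchange $P$ and $Q$.
\end{proof}

It follows that on forms of fixed degree, scalar or not, $\|\cdot\|$ is comparable to any norm. In particular, along an arc,
\begin{equation}\label{slope}
h_{\sigma(t)}(P)=\ord(\sigma\cdot P)\log|t|^2+O(1)\ .
\end{equation}

We shall use the following observation several times.
\begin{itemize}
\item[$(*)$] Let $u_a(t)$ be holomorphic matrices, possibly rectangular, such that $u_a(0)$ has $N_a+1$ columns and rank $N_a+1$. Then $\ord(\sigma\cdot P)$ is unchanged if each $\sigma_a(t)$ is replaced by $u_a(t)\sigma_a(t)$.
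\end{itemize}
Indeed, the leading coefficient $P^0$ is replaced by its composition with a surjective linear map, which is again nonzero.

Fix nonzero homogeneous polynomials $P_1,\dots,P_q$, each on some $A_w$. Put
\[
D=\sum_i\deg P_i\ ,\qquad e=\sum_a(N_a+1)^2\ ,\qquad m_0=e(D+1)^e\ .
\]
Call $c\in\R^q$ \emph{balanced} if $\sum c_i\deg P_i=0$, and put $f_c(\sigma)=\sum c_ih_\sigma(P_i)$. The next statement is an effective form of the arc criterion of \cite{dr}.

\begin{proposition}\label{arcs}
There is a finite set $\mathcal{A}$ of arcs in $\G$ with the following properties.
\begin{enumerate}
\item For $\sigma\in\mathcal{A}$, the entries of each $\sigma_a$ are polynomials of degree at most $m_0$, and $\ord\det\sigma_a\leq m_0$.
\item For every balanced $c$, the function $f_c$ is bounded below on $\G$ if and only if $\sum c_i\ord(\sigma\cdot P_i)\leq0$ for all $\sigma\in\mathcal{A}$.
\end{enumerate}
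\end{proposition}

\begin{proof}
Consider the projective space $\PP^{e-1}$ of lines in $\bigoplus_a\End(\C^{N_a+1})$. The coefficients of $\sigma\cdot P_i$ are forms of degree $\deg P_i$ in $\sigma$, and they generate an ideal sheaf $\mathfrak{a}_i$. Let $W\to\PP^{e-1}$ be the normalized blow-up of $\prod\mathfrak{a}_i$. Each $\mathfrak{a}_i$ becomes the ideal of an effective Cartier divisor $F_i$ on $W$. Let $H$ be the pullback of the hyperplane class. Then $A=(D+1)H-\sum F_i$ is ample, because $W$ is finite over the graph of the rational map defined by the generators of $\prod\mathfrak{a}_i$.

For each component $E$ of $\sum F_i$, choose a disc transverse to $E$ at a general point. Lift it to a holomorphic arc $\sigma^E$ with $\sigma^E(0)\neq0$. Then $\ord(\sigma^E\cdot P_i)=\ord_EF_i$. Since $E\cdot A^{e-2}\geq1$, the class $H$ is nef and $(D+1)H-A$ is effective,
\[
\ord\det\sigma^E_a\leq(N_a+1)\,H\cdot A^{e-2}\leq(N_a+1)(D+1)^{e-2}\leq m_0\ .
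\]
So $(\sigma_a^E)^{-1}$ has a pole of order at most $m_0$. Truncating $\sigma^E_a$ modulo $t^{m_0+1}$ therefore multiplies it on the left by a matrix $1+O(t)$. By $(*)$ this changes none of the orders. Let $\mathcal{A}$ consist of the truncated arcs.

The inequalities in (2) are necessary by (\ref{slope}). Among balanced vectors they define a rational polyhedral cone, so it is enough to prove sufficiency for integral $c$. They then say that $-\sum c_iF_i$ is effective. If $g_i$ is a local equation of $F_i$, then $\prod g_i^{-c_i}$ is regular, because $W$ is normal. As $c$ is balanced, $f_c=-\log|\prod g_i^{-c_i}|^2+O(1)$ locally on $W$. Thus $f_c$ is locally bounded below on the compact space $W$.
\end{proof}

Let $U_a$ be the space of rows of $N_a+1$ binary forms of degree $m$. Define $P^{[m]}(\ell,z)=P(\ell(z))$ for $\ell_i\in U_{w_i}$ and $z\in\C^2$. The group $\G_m=\prod GL(U_a)\times GL(2,\C)$ acts by substitution. For a maximal torus, the \emph{weight polytope} $\N(Q)$ of a polynomial $Q$ is the convex hull of the characters that occur in $Q$. If $\lambda$ is a one parameter subgroup of the torus, then $\ord(\lambda\cdot Q)$ is the minimum of $\lambda$ on $\N(Q)$.

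\begin{proposition}\label{criterion}
Let $m\geq m_0$ and let $c$ be balanced. Then $f_c$ is bounded below on $\G$ if and only if, for all maximal tori of $\G_m$,
\[
\sum_{c_i<0}|c_i|\,\N(P_i^{[m]})\subseteq\sum_{c_i>0}c_i\,\N(P_i^{[m]})\ .
\]
\end{proposition}

\begin{proof}
By comparison of support functions, the inclusions are equivalent to
\begin{equation}\label{hm}
\sum_ic_i\ord(\lambda\cdot P_i^{[m]})\leq0
\end{equation}
for all one parameter subgroups $\lambda=((\lambda_a),\lambda')$ of $\G_m$.

Given $\lambda$, fix a general $z\in\C^2$. The orders in (\ref{hm}) do not change when this value of $z$ is substituted. The linear map
\[
U_a\ni\ell\longmapsto(\lambda_a(t)\ell)(\lambda'(t)z)\in\C^{N_a+1}
\]
is surjective for $t\neq0$. Write it as $\ell\mapsto\ell\,\tau_a(t)$. The Smith normal form gives $\tau_a=u_a\sigma_a$, with $u_a$ as in $(*)$ and $\sigma$ an arc in $\G$. Hence
\begin{equation}\label{same}
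\ord(\lambda\cdot P_i^{[m]})=\ord(\sigma\cdot P_i)\qquad\text{for all }i\ .
\end{equation}
If $f_c$ is bounded below, then (\ref{hm}) follows from (\ref{slope}).

Conversely, let $\sigma\in\mathcal{A}$. The rows of $z_0^m\sigma_a(z_1/z_0)$ are linearly independent elements of $U_a$. Let $\lambda_a(t)$ fix them and act by $t^{m+1}$ on a complement. Let $\lambda'(t)z=(z_0,tz_1)$. For $z=(1,\zeta)$ with $\zeta\neq0$, and in an adapted basis of $U_a$,
\[
\tau_a(t)=\begin{pmatrix}\sigma_a(\zeta t)\\O(t^{m+1})\end{pmatrix}=\begin{pmatrix}1\\O(t)\end{pmatrix}\sigma_a(\zeta t)\ .
\]
So (\ref{same}) holds for this $\lambda$ and the given $\sigma$. Thus (\ref{hm}) implies all the inequalities of Proposition \ref{arcs}.
\end{proof}

\section{Mixed Forms and Random Linear Sections}

\begin{definition}\label{forms}
Let $Z\subseteq X$ be an irreducible subvariety and $w$ a word of length $\dim Z+1$. The \emph{mixed resultant} $R_{Z,w}$ is the irreducible equation of the hypersurface of those $\ell\in A_w$ that have a common zero on $Z$. We extend it multiplicatively to cycles and put $R_w=R_{X,w}$.

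Now let $w$ have length $n$. For $x\in X$ let $x_i\in\C^{N_{w_i}+1}$ represent $x$ in the embedding $w_i$. The points $[y_1x_1:\dots:y_nx_n]$, with $x\in X$ and $y\in\PP^{n-1}$, form a scroll $\Sigma_w$. The \emph{mixed hyperdiscriminant} $\Delta_w$ is the irreducible equation of the dual variety of $\Sigma_w$ if this is a hypersurface, and is $1$ otherwise. We put $\Delta_{B,w}=\Delta_wR_{B,w}$.
\end{definition}

For $k=1$ the scroll is the Segre image of $X\times\PP^{n-1}$, and we recover $R$ and $\Delta$. We need three classical facts \cite[Chapters 1 and 3]{gkz}.
\begin{enumerate}
\item A general point of $\{R_{Z,w}=0\}$ has exactly one common zero on $Z$.
\item If all rows but $\ell_i$ are fixed and general, then $R_{Z,w}$ is a constant multiple of $\prod_x\ell_i(x)$. The product runs over the common zeros on $Z$ of the other rows.
\item If a dual variety is a hypersurface, then a general tangent hyperplane has exactly one point of tangency. This follows from the biduality theorem.
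\end{enumerate}

Fix $\sigma\in\G$. Put $\vp_a=\vp_{\sigma_a}$ and $\om_a'=\om_a+dd^c\vp_a$. For a word of length $j$ define
\begin{gather*}
\Omega_w=\om_{w_1}\wedge\dots\wedge\om_{w_j}\ ,\qquad\Omega'_w=\om'_{w_1}\wedge\dots\wedge\om'_{w_j}\ ,\\
S_w=\sum_{i=1}^j\vp_{w_i}\,\om'_{w_1}\wedge\dots\wedge\om'_{w_{i-1}}\wedge\om_{w_{i+1}}\wedge\dots\wedge\om_{w_j}\ .
\end{gather*}
With $\vp=\vp_\sigma$ we then have
\begin{equation}\label{multi}
dd^cS_w=\Omega_w'-\Omega_w\ ,\qquad\sum_{|w|=j}p_w\Omega_w'=\om_\vp^j\ ,\qquad\sum_{|w|=j}p_wS_w=T_{j-1}\ .
\end{equation}

Choose a resolution $\pi:Y\to X$, an isomorphism over $X_\reg$, such that the image $\K$ of $\pi^*\Omega_X^n\to\Omega_Y^n$ is invertible. This is the Mather canonical bundle, and it does not depend on an embedding. We use the same symbol for a form on $X$ and for its pullback. For an $(n,0)$-form $\eta$, let $|\eta|^2$ be the multiple of $\eta\wedge\bar\eta$ normalized by
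\[
|\theta_1\wedge\dots\wedge\theta_n|^2=\prod_i\tfrac{\sqrt{-1}}{2\pi}\,\theta_i\wedge\bar\theta_i\ .
\]

\begin{lemma}\label{nash}
Let $\Omega$ be a wedge product of $n$ convex combinations of the forms $\om_a,\om_a'$. If $\eta$ is a local generator of $\K$, then $\Omega=g|\eta|^2$ with $g$ smooth and positive. Hence $\Ric(\Omega):=-dd^c\log g$ is a smooth form on $Y$.
\end{lemma}

\begin{proof}
By multilinearity we may assume that each factor is one of the $\om_a,\om_a'$. Near a point of $X$, the $i$-th factor equals $\frac{\sqrt{-1}}{2\pi}\sum_j\theta_{ij}\wedge\bar\theta_{ij}$, where $(\theta_{ij})_j$ is a smooth coframe of the corresponding projective space. So $\Omega=\sum|\theta_{1j_1}\wedge\dots\wedge\theta_{nj_n}|^2$. The differentials of the affine coordinates of each embedding generate $\Omega^1_X$. Therefore these wedge products are smooth multiples of $\eta$, and the coefficients have no common zero.
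\end{proof}

Stokes' theorem on $Y$ now gives the Chen--Tian formula \cite{chen}, exactly as in the smooth case:
\begin{equation}\label{chentian}
M(\vp)=\int_X\log\frac{\om_\vp^n}{\om^n}\,\om_\vp^n-\int_X\Ric(\om)\wedge T_{n-1}+\int_BT_{n-1}+\frac{\mu}{n+1}\int_XT_n\ .
\end{equation}

\begin{remark}
Suppose that $X$ is normal and $K_X+B$ is $\R$-Cartier. Then $\pi^*(K_X+B)$ is the sum of $\K$, the strict transform of $B$, and an exceptional divisor. The form $T_{n-1}$ vanishes on exceptional divisors. By the Poincar\'e--Lelong formula, $M$ is therefore the usual Mabuchi functional of the pair, as in \cite[\S4]{bhj}, up to normalization.
\end{remark}

Let $w$ have length $n$. Let $\ell_1,\dots,\ell_n$ be independent random rows, where $\ell_i$ is a standard Gaussian row multiplied by $\sigma_{w_i}$. Write $\E$ for the expectation, and $\E_x$ for the expectation conditioned on $\ell(x)=0$. Almost surely the common zeros on $X$ are transverse and lie in $X_\reg$. At a common zero $x\in X_\reg$, define
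\[
u(x,\ell)=\frac{|d\ell_1\wedge\dots\wedge d\ell_n|^2}{\prod_i|\sigma_{w_i}x_i|^2\ \Omega'_w}\ .
\]
Here $\ell_i$ is regarded as a function by means of a local holomorphic lift $x_i$. The value of $u$ does not depend on the lifts.

\begin{lemma}\label{kacrice}
For every measurable $\Phi$ that is nonnegative, or for which either side converges absolutely,
\[
\E\sum_{\ell(x)=0}\Phi(x,\ell)=\int_X\E_x[u\,\Phi]\ \Omega_w'\ .
\]
Moreover $\E_x[u]=1$ and $0\leq\E_x[u\log u]\leq n\log2$. If all letters of $w$ are equal, then $\E_x[u\log u]$ depends only on $n$.
\end{lemma}

\begin{proof}
The first assertion is the Kac--Rice formula (see \cite{bsz}), that is, the area formula for the projection of $\{(x,\ell):x\in X_\reg,\ \ell(x)=0\}$ to $A_w$. Indeed, the density of $\ell(x)\in\C^n$ at the origin is $\prod_i(\pi|\sigma_{w_i}x_i|^2)^{-1}$. The real Jacobian is $\prod_i\frac{\sqrt{-1}}{2}d\ell_i\wedge d\bar\ell_i$. Their product is $u\,\Omega'_w$.

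Under $\E_x$ the covectors $\theta_i=d\ell_i/|\sigma_{w_i}x_i|$ are independent centered complex Gaussians. The formula for the Fubini--Study metric gives $\E_x[\frac{\sqrt{-1}}{2\pi}\theta_i\wedge\bar\theta_i]=\om'_{w_i}$. Hence $\E_x[u]=1$. If the letters are equal, then $n!\,u$ has the law of $|\det|^2$ of a standard Gaussian $n\times n$ matrix.

In general, Jensen's inequality gives $0\leq\E_x[u\log u]\leq\log\E_x[u^2]$. Now $u=|f|^2$, where $f$ is multilinear in $n$ independent standard Gaussian vectors. We claim that $\E|f|^4\leq2^n(\E|f|^2)^2$ for all such $f$. Write $f=\sum\xi_jf_j$, where $\xi$ is the last vector. By Minkowski's inequality and induction on $n$,
\[
\E|f|^4=2\,\E\Big(\sum_j|f_j|^2\Big)^2\leq2\Big(\sum_j(\E|f_j|^4)^{1/2}\Big)^2\leq2^n\Big(\sum_j\E|f_j|^2\Big)^2\ .
\]
This proves the claim, and so $\E_x[u^2]\leq2^n$.
\end{proof}

The next formula is well known in the theory of heights \cite{philippon,remond,zhang}.

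\begin{proposition}\label{chow}
We have $h_\sigma(R_{Z,w})=\int_ZS_w$.
\end{proposition}

\begin{proof}
Multiply the rows by the matrices $\sigma_{w_i}$ one at a time, in order. Consider the $i$-th step. By fact (2), averaging over $\ell_i$ shows that the mean of $\log|R_{Z,w}|^2$ changes by $\sum_x\vp_{w_i}(x)$, summed over the common zeros of the other rows. By Lemma \ref{kacrice} applied to $Z$, the expectation of this sum is the integral of the $i$-th term of $S_w$.
\end{proof}

\section{The Main Lemma}

Let $w$ have length $n$, and put $e_w(\sigma)=\int_X\E_x[u\log u]\,\Omega'_w$. By Lemma \ref{kacrice},
\begin{equation}\label{ebound}
0\leq e_w(\sigma)\leq nV_*\log2\ ,
\end{equation}
and $e_w$ is constant if all letters of $w$ are equal.

\medskip
\noindent\textbf{Main Lemma.} \emph{For every $\sigma\in\G$,}
\[
h_\sigma(\Delta_w)=\int_X\log\frac{\Omega_w'}{\Omega_w}\,\Omega_w'-\int_X\Ric(\Omega_w)\wedge S_w+\sum_{i=1}^nh_\sigma(R_{ww_i})+e_w(\sigma)-e_w(1)\ .
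\]

The proof has an algebraic part and an analytic part. Let $L_a$ be the pullback to $Y$ of the hyperplane bundle of $\PP^{N_a}$. Fix a nonzero rational section $s$ of
\[
\mathcal{M}=\K\otimes L_{w_1}\otimes\dots\otimes L_{w_n}\ ,
\]
and let $Z=\pi_*\dv(s)$. The incidence variety
\[
\mathcal{I}=\{(y,\ell)\in Y\times A_w:\ \ell(\pi(y))=0\}
\]
is a vector bundle over $Y$. Its projection $\rho$ to $A_w$ is proper, surjective and generically finite. The Jacobian $\mathrm{Jac}=d\ell_1\wedge\dots\wedge d\ell_n$ is a section of the pullback of $\mathcal{M}$ to $\mathcal{I}$.

\begin{proposition}
There is a constant $C\neq0$ such that, for general $\ell\in A_w$,
\begin{equation}\label{product}
\Delta_w(\ell)=C\,R_{Z,w}(\ell)\prod_{\ell(x)=0}\frac{\mathrm{Jac}(x,\ell)}{s(x)}\ .
\end{equation}
\end{proposition}

\begin{proof}
The product is the norm of the rational function $\mathrm{Jac}/s$ under $\rho$. By \cite[Proposition 1.4]{fulton}, its divisor is
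\[
\rho_*\dv(\mathrm{Jac})-\rho_*\big(\mathcal{I}|_{\dv(s)}\big)\ .
\]

Let $E\subset Y$ be a prime divisor. If $\dim\pi(E)<n-1$, then $\rho(\mathcal{I}|_E)$ has codimension at least two. Otherwise fact (1) shows that $\rho_*(\mathcal{I}|_E)$ is the divisor of $R_{\pi_*E,w}$. So the second term is $\dv(R_{Z,w})$.

As in Lemma \ref{nash}, the Jacobians of the forms vanishing at $\pi(y)$ generate $\mathcal{M}$ at $y$. So $\mathrm{Jac}$ vanishes identically on no fiber of $\mathcal{I}\to Y$. In particular, no component of $\dv(\mathrm{Jac})$ lies over the singular locus of $X$.

Over $X_\reg$, the map $\ell\mapsto(d\ell_1,\dots,d\ell_n)$ is a surjection of vector bundles, and $\mathrm{Jac}$ is the pullback of the determinant. Hence $\dv(\mathrm{Jac})$ is reduced and irreducible. For $x\in X_\reg$, the hyperplane $\ell$ is tangent to $\Sigma_w$ at $[y_1x_1:\dots:y_nx_n]$ exactly when $\ell(x)=0$ and $\sum y_i\,d\ell_i=0$ at $x$. So $\rho$ maps $\dv(\mathrm{Jac})$ onto the cone over the dual of $\Sigma_w$. If this cone is a hypersurface, the map has degree one by fact (3). Otherwise the pushforward is zero. In both cases the first term is $\dv(\Delta_w)$.

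The two sides of (\ref{product}) thus have the same divisor on the affine space $A_w$.
\end{proof}

\begin{proof}[Proof of the Main Lemma]
Give $\K$ the metric $|\eta|^2/\Omega_w$, and give each $L_a$ the Fubini--Study metric. By Lemma \ref{nash} this defines a smooth metric $|\cdot|_1$ on $\mathcal{M}$, with curvature
\[
\theta=\sum_i\om_{w_i}-\Ric(\Omega_w)\ .
\]
The primed data define a second metric $|\cdot|_\sigma$. It satisfies $|\mathrm{Jac}|_\sigma^2=u$ and
\begin{equation}\label{change}
\log|s|_\sigma^2=\log|s|_1^2-\sum_i\vp_{w_i}-\log\frac{\Omega_w'}{\Omega_w}\ .
\end{equation}

Take $\log|\cdot|^2$ of (\ref{product}) and then the expectation. Apply Lemma \ref{kacrice} to $\Phi=\log u$ and to $\Phi=\log|s|^2_\sigma$; both integrals converge absolutely. We obtain
\[
\log\|\sigma\cdot\Delta_w\|^2=\log|C|^2+\log\|\sigma\cdot R_{Z,w}\|^2+e_w(\sigma)-\int_Y\log|s|_\sigma^2\ \Omega_w'\ .
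\]
Subtracting the same identity for $\sigma=1$ gives
\begin{equation}\label{diff}
h_\sigma(\Delta_w)=h_\sigma(R_{Z,w})-\int_Y\log|s|_\sigma^2\ \Omega_w'+\int_Y\log|s|_1^2\ \Omega_w+e_w(\sigma)-e_w(1)\ .
\end{equation}
By Proposition \ref{chow}, the Poincar\'e--Lelong formula and (\ref{multi}),
\[
h_\sigma(R_{Z,w})=\int_{\dv(s)}S_w=\int_Y\theta\wedge S_w+\int_Y\log|s|_1^2\,(\Omega_w'-\Omega_w)\ .
\]
Substitute this and (\ref{change}) in (\ref{diff}). All terms containing $s$ cancel, and what remains is
\begin{multline*}
h_\sigma(\Delta_w)=\int_X\log\frac{\Omega_w'}{\Omega_w}\,\Omega_w'-\int_X\Ric(\Omega_w)\wedge S_w\\
+\sum_i\int_X\big(S_w\wedge\om_{w_i}+\vp_{w_i}\Omega_w'\big)+e_w(\sigma)-e_w(1)\ .
\end{multline*}
The integrand in the sum is $S_{ww_i}$. By Proposition \ref{chow} its integral is $h_\sigma(R_{ww_i})$.
\end{proof}

\section{Completion of the Proofs}

\begin{proof}[Proof of Theorem B]
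Put $\vp=\vp_\sigma$. For $|w|=n$ consider the functions
\[
f_w=\log(\Omega_w/\om^n)\ ,\qquad f'_w=\log(\Omega'_w/\om_\vp^n)\ ,
\]
which are smooth on $Y$. We have $\Ric(\Omega_w)=\Ric(\om)-dd^cf_w$. After an integration by parts, the first two terms in the Main Lemma become
\[
\int_X\log\frac{\om_\vp^n}{\om^n}\,\Omega_w'-\int_X\Ric(\om)\wedge S_w+\int_Xf_w'\,\Omega_w'-\int_Xf_w\,\Omega_w\ .
\]
Define
\[
\Theta(\sigma)=\sum_{|w|=n}p_w\Big(e_w(\sigma)+\int_Xf_w'\,\Omega_w'\Big)\ .
\]
Multiply the Main Lemma by $p_w$ and sum over $w$. Use (\ref{multi}), together with the fact that $h_\sigma(R_w)$ is symmetric in the letters of $w$. The result is
\[
\sum_{|w|=n}p_w\big(h_\sigma(\Delta_w)-n\,h_\sigma(R_{ww_1})\big)=\int_X\log\frac{\om_\vp^n}{\om^n}\,\om_\vp^n-\int_X\Ric(\om)\wedge T_{n-1}+\Theta(\sigma)-\Theta(1)\ .
\]
By Proposition \ref{chow} and (\ref{multi}),
\[
\int_BT_{n-1}=\sum_{|w|=n}p_wh_\sigma(R_{B,w})\ ,\qquad\int_XT_n=\sum_{|w|=n+1}p_wh_\sigma(R_w)\ .
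\]
So (\ref{chentian}) gives the asserted formula, with $\Psi(\sigma)=\Theta(1)-\Theta(\sigma)$.

It remains to bound $\Theta$. At each point $\sum p_we^{f_w'}=1$. Hence $\sum p_wf'_we^{f'_w}\geq0$ by Jensen's inequality, and $f_w'\leq-\log p_w$. Since $-\sum_wp_w\log p_w\leq n\log k$, these facts and (\ref{ebound}) give
\[
0\leq\Theta\leq nV_*\log(2k)\ .
\]
If $k=1$, then $f'_w=0$ and $e_w$ is constant, so $\Psi=0$.
\end{proof}

\begin{remark}\label{sharp}
Take $k$ copies of the identity embedding of $\PP^1$, with $p_a=1/k$. The terms $e_w$ are constant and $f_w=0$. Let the measures $\om_a'$ concentrate at $k$ distinct points. Then $\int f'_a\om_a'\to\log k$ for each $a$, so $|\Psi|\to\log k$.
\end{remark}

\begin{proof}[Proof of Theorem A]
For $k=1$, Theorem B reads
\[
\frac{\nu(\sigma)}{(n+1)d}=h_\sigma(\Delta_B)-\Big(n-\frac{\mu}{n+1}\Big)h_\sigma(R)\ .
\]
For scalar $\sigma$ the left side vanishes. Hence $n-\frac{\mu}{n+1}=\deg(\Delta_B)/\deg(R)$. Since $\deg(R)=(n+1)d$, formula (\ref{main}) follows.
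\end{proof}

Theorem C follows from Theorem A. One applies Lemma \ref{holder} to $P^0$ and $t^{-\ord(\sigma\cdot P)}\sigma(t)\cdot P$, for each nonconstant $P$ among $R$, $\Delta$ and the $R_{B_j}$.

\begin{proof}[Proof of Theorem D]
Since $X$ spans $\PP^N$, we have $\sup_X\vp_\sigma=h_\sigma(I)+O(1)$. The $\om$-plurisubharmonic functions on $Y$ with supremum $0$ form a compact set in $L^1$. So $\frac1d\int_X\vp_\sigma\om^n=\sup_X\vp_\sigma+O(1)$. By Proposition \ref{chow},
\[
J(\vp_\sigma)=h_\sigma(I)-\frac{h_\sigma(R)}{\deg(R)}+O(1)\ .
\]
Up to a bounded term, the function in (1) is therefore
\[
\deg(R)\,h_\sigma(\Delta_B)-\deg(\Delta_B)\big((1-\varepsilon)h_\sigma(R)+\varepsilon\deg(R)\,h_\sigma(I)\big)\ .
\]
This is a balanced combination for the polynomials $I$, $R$, $\Delta$, $R_{B_j}$, whose degrees add up to $D$. Now apply Proposition \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem E]
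Assume that $\nu$ is not bounded below on $G$. Apply Proposition \ref{arcs} to $R$ and $\Delta$, and put $m=m_0$. We get a polynomial arc $\sigma(t)$ of degree at most $m$, with $\ord\det\sigma\leq m$ and
\[
\nu(\sigma(t))=-F\Lambda+O(1)\ ,\qquad\Lambda:=\log|t|^{-2}\ .
\]
Here $F\geq1$ is an integer. We show that $X_r$ is not K-semistable when $r$ is large.

\smallskip
\emph{Step 1: a family of metrics on $X\times\PP^1$.} Let $\beta$ be the Fubini--Study form of $\PP^1$. Put $\hat\sigma(z)=z_0^m\sigma(z_1/z_0)$ and $z^t=(z_0,tz_1)$. For $0<|t|\leq1$ and $r>m$ define
\[
\psi_t(x,z)=\log\frac{|\hat\sigma(z^t)x|^2+|t|^{2m+2}|z^t|^{2m}|x|^2}{|z|^{2m}|x|^2}\ ,\qquad\chi_t=\om+r\beta+dd^c\psi_t\ .
\]
Let $M_r$ be the functional (\ref{mabuchi}) of $X_r$ with reference form $\om+r\beta$.

After the automorphism $z\mapsto(z_0,t^{-1}z_1)$, the form $\chi_t$ becomes $dd^c\log\sum_i|t^{k_i}s_i|^2$. Here the $k_i$ are integers, and the $s_i$ are fixed forms that span the forms of bidegree $(1,r)$. Choose a basis among the $s_i$ for which the sum of the $k_i$ is least. By minimality, every $t^{k_i}s_i$ is a combination of the chosen $t^{k_j}s_j$ with bounded coefficients. So this form is the Bergman metric of $g(t)\lambda(t)$, where $\lambda$ is a one parameter subgroup and $g(t)^{\pm1}$ is bounded.

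The group $SL(2,\C)$ preserves $X_r$ and has no nontrivial characters. It therefore fixes the Chow form and the hyperdiscriminant of $X_r$. By Theorem A,
\[
M_r(\psi_t)=M_r(\vp_{\lambda(t)})+O(1)\ .
\]
If $X_r$ is K-semistable, then the right side is bounded below, again by Theorem A. So it suffices to show that $M_r(\psi_t)\to-\infty$.

\smallskip
\emph{Step 2: expansion in $r$.} Put $s=r-m$, $\alpha=\om+m\beta$ and $\alpha_t=\alpha+dd^c\psi_t$. Then $\chi_t=\alpha_t+s\beta$. The function $e^{\psi_t}$ is a sum of squared norms of sections with bounded coefficients, and it is at least $|t|^{4m+2}$. Hence
\begin{equation}\label{bounds}
|\psi_t|\leq(2m+1)\Lambda+O(1)\ ,\qquad0\leq\alpha_t\leq Ce^{(2m+1)\Lambda}\alpha\ .
\end{equation}

We expand (\ref{chentian}) on $X\times\PP^1$, using $\beta^2=0$. First,
\[
\chi_t^{n+1}=\alpha_t^{n+1}+(n+1)s\,\alpha_t^n\wedge\beta\ .
\]
Apply the inequality $(a+b)\log(a+b)\leq a\log2a+b\log2b$ to the densities of the two summands with respect to $\om^n\wedge\beta$. Writing $\alpha_{t,z}$ for the restriction of $\alpha_t$ to $X\times\{z\}$, we find that the entropy term of $M_r(\psi_t)$ is at most
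\[
\int\log\frac{\alpha_t^{n+1}}{\om^n\wedge\beta}\,\alpha_t^{n+1}+(n+1)s\int_{\PP^1}\Big(\int_X\log\frac{\alpha_{t,z}^n}{\om^n}\,\alpha_{t,z}^n\Big)\beta+O(1)\ .
\]
Here and below, $O(1)$ may depend on $r$ but not on $t$.

Next, the reference metric has Ricci form $\Ric(\om)+2\beta$ and mean scalar curvature $\mu+2/r$. Put $Q_j=\psi_t\sum_{i=0}^j\alpha^i\wedge\alpha_t^{j-i}$. The forms $T_j$ of $X_r$ are $Q_j+(j+1)s\,\beta\wedge Q_{j-1}$. Collecting terms, we obtain
\begin{equation}\label{adiabatic}
M_r(\psi_t)\leq(n+1)s\int_{\PP^1}M(\psi_t(\cdot,z))\,\beta+\mathcal{R}+O(1)\ ,
\end{equation}
where
\[
\mathcal{R}=\int\log\frac{\alpha_t^{n+1}}{\om^n\wedge\beta}\,\alpha_t^{n+1}-\int\Big(\Ric(\om)+\frac{2m}{r}\beta\Big)\wedge Q_n+\frac{\mu+2/r}{n+2}\int Q_{n+1}\ .
\]

The form $(n+1)\om-\Ric(\om)$ is semipositive, being the pullback of the Fubini--Study form under the Gauss map. So each integral in $\mathcal{R}$ can be estimated by (\ref{bounds}) and by intersection numbers that depend only on $n,d,\mu,m$. This gives $\mathcal{R}\leq C_0\Lambda+O(1)$, with a computable constant $C_0=C_0(n,d,\mu,m)$ that does not depend on $r$.

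\smallskip
\emph{Step 3: the integral over $\PP^1$.} For $|z|=1$ we have $\psi_t(\cdot,z)=\vp_\tau$, where $\tau$ is the positive matrix with
\[
\tau^2=\hat\sigma(z^t)^*\hat\sigma(z^t)+|t|^{2m+2}|z^t|^{2m}\ .
\]
Its eigenvalues lie between $|t|^{2m+1}$ and a constant. By Theorem A, $|M(\vp_\tau)|\leq C(1+\Lambda)$ uniformly in $z$.

Fix $z$ with $z_0z_1\neq0$. Since $\sigma^{-1}$ has a pole of order at most $m$, the matrix $\tau\,\sigma(tz_1/z_0)^{-1}$ and its inverse stay bounded as $t\to0$. So $M(\vp_\tau)/\Lambda\to-F/((n+1)d)$. By dominated convergence and (\ref{adiabatic}),
\[
\limsup_{t\to0}\frac{M_r(\psi_t)}{\Lambda}\leq C_0-\frac{(r-m)F}{d}\ .
\]
This is negative as soon as $r>m+dC_0$. Finally, $d$, $\mu$ and $m$ are determined by $n$, $N$, $\deg(R)$ and $\deg(\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem F]
Since $d\geq2$, we have $N\geq n+1$. A general linear section of $X$ of dimension one is a nonlinear curve, and its tangent hyperplanes form a hypersurface. Hence $\deg(\Delta)>0$.

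The polynomials $\Delta$ and $R$ are forms in the maximal minors of matrices with $n$ and $n+1$ rows respectively. Choose $g\in G$ general, so that $g\cdot\Delta$ and $g\cdot R$ vanish at no matrix whose rows are distinct coordinate rows. For a real diagonal matrix $\xi$, let $a_j(\xi)$ be the mean of its $j$ largest entries. By Theorem A, as $s\to+\infty$,
\[
\nu(e^{s\xi}g)=2s\deg(R)\deg(\Delta)\big(a_n(\xi)-a_{n+1}(\xi)\big)+O(1)\ .
\]
Let $\xi_\pm$ have $n$ entries equal to $1$, followed by $\pm1,\mp1$, with all remaining entries equal to $-1$. The difference $a_n-a_{n+1}$ is $0$ at $\xi_\pm$ and is $1/(n+1)$ at $\frac12(\xi_++\xi_-)$. After rescaling to determinant one, the segments from $e^{s\xi_+}g$ to $e^{s\xi_-}g$ have the required property.
\end{proof}

For Corollary \ref{stable}, note that the family of varieties in question is closed under $X\mapsto X_r$. Theorem E then gives one implication, and Theorem A gives the other. Corollary \ref{walls} follows from Proposition \ref{arcs} applied to the polynomials in Theorem B. The coefficients there are balanced, because $\nu$ is invariant under scalars and $\Psi$ is bounded. After multiplication by $V>0$ they are polynomials in $(p,b)$ with rational coefficients, affine in $b$.

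\end{document}
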